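\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\op}{\mathrm{op}}
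\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}

\title{Path spaces of countable colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
W\"arn's zigzag construction computes the path spaces of a pushout in any
$\infty$-category where Mather's cube theorems hold and sequential colimits are
universal. We show that the second hypothesis is redundant when the initial
object is strict, and that the construction then extends to colimits of every
countable shape. Under W\"arn's original hypotheses it extends to every
countable weakly contractible shape. In both cases the hypothesis is necessary
as well as sufficient. One ingredient is that a functor which preserves finite
colimits must preserve countable ones, provided that finite colimits in its
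target are van Kampen. We deduce that the categories in question embed in
$\infty$-topoi, and that May's model of $\Omega^n\Sigma^n X$ is valid in them.
Two counterexamples show that without strictness the construction can fail
already for a pushout, and that with strictness it can fail for a shape of
cardinality $\aleph_1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a diagram of spaces indexed by an $\infty$-category $I$, with
(homotopy) colimit $D$. For objects $i,j$ of $I$, the pullback
\[
\begin{tikzcd}
X_i\times_D X_j \arrow[r] \arrow[d]
\arrow[dr, phantom, "\lrcorner", very near start] & X_j \arrow[d]\\
X_i \arrow[r] & D
\end{tikzcd}
\]
collects the spaces of paths in $D$ from points of $X_i$ to points of $X_j$.
It can be infinite even when the diagram is finite. The simplest example is the
circle, which is the pushout of $1\leftarrow 2\to 1$ and has loop space $\Z$.
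Formulas for path spaces therefore involve infinite colimits. To prove such a
formula in an abstract $\infty$-category, one expects to need an axiom relating
infinite colimits to pullbacks. The theme of this paper is that finite
colimits, through their path spaces, already control the countable ones.

For pushouts, Kraus and von Raumer~\cite{kvr} characterised the path spaces by
a recursive universal property. W\"arn~\cite{warn} turned this into an explicit
sequence of approximations, the \emph{zigzag construction}. It starts from a
map of spans and makes the two legs cartesian in turn. His main
theorem~\cite[Theorem~3.6]{warn} identifies the colimit of this sequence with
the pullback of the induced map on pushouts. The theorem holds in any
$\infty$-category $\E$ with the following two properties.
\begin{enumerate}
\item[(M)] $\E$ has pullbacks, pushouts and sequential colimits, and pushouts
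are universal and satisfy descent. That is, Mather's cube
theorems~\cite{mather} hold.
\item[(U)] Sequential colimits in $\E$ are universal.
\end{enumerate}
Some applications in~\cite{warn} assume in addition that sequential colimits
commute with pullbacks. In a different direction, Haine, Ramzi and
Steinebrunner~\cite{hrs} have since computed the mapping spaces in pushouts of
$\infty$-categories along fully faithful functors.

In this paper we define the zigzag construction for diagrams of any countable
shape, and determine exactly when it converges to the pullback. Suppose that
$\E$ satisfies (M) and has an initial object. Our main result,
Theorem~\ref{main}, says the following.
\begin{enumerate}[(1)]
\item The construction converges for \emph{all countable shapes} if and only if
the initial object is strict. In this case (U) holds automatically.
\item The construction converges for \emph{all countable weakly contractible
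shapes} if and only if (U) holds. In this case sequential colimits
automatically commute with pullbacks.
\end{enumerate}
In (1), nothing is assumed about infinite colimits beyond their existence, yet
the conclusion covers geometric realisations and quotients by countable groups.
Statement (2) applies also to pointed and stable categories, and it contains
W\"arn's theorem as the case of a span.

The construction itself is a form of the small object argument, as
in~\cite{kelly}. The work lies in proving descent for the infinite colimits
involved, and there are two steps. First we show that a functor preserving
finite colimits, with values in a category as in (1), preserves countable
colimits. Applied to base change, this gives (U). The result has ancestors in
Freyd's description of the natural numbers by finite colimits~\cite{freyd}, and
in the work of Trnkov\'a~\cite{trnkova} and Blass~\cite{blass} on exact
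endofunctors of the category of sets. Our proof uses descent over the circle,
which Rasekh~\cite{rasekh}, Rose~\cite{rose}, and Sattler and
W\"arn~\cite{naturals} have used as a source of natural numbers objects.
Second, we show that (M) and (U) imply descent for sequential colimits, by
reducing in stages to descent for a single suspension.

It follows that every small category as in (2) embeds in an $\infty$-topos.
This lets us transfer formulas from spaces. For example, W\"arn asks whether
the classical models of $\Omega^n\Sigma^n X$ are available in a setting like
his~\cite[Section~8]{warn}. We show that May's configuration space model is
valid whenever (M) and (U) hold and there is a terminal object.

One might hope for more: that (U) is always redundant for pushouts, or that in a
cocomplete category (1) holds for all small shapes. We disprove both statements,
even for presentable $\infty$-categories. All our sequences are indexed by the
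external natural numbers, and we make no claims about homotopy type theory.

\subsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes terminology and recalls some facts about
van Kampen colimits.
\item Section~\ref{sec:universal} derives (U) from strictness of the initial
object.
\item Section~\ref{sec:descent} derives descent for sequential colimits from
(U).
\item Section~\ref{sec:zigzag} contains the general zigzag construction and the
main theorem.
\item Section~\ref{sec:formula} gives a closed formula for path spaces.
\item Section~\ref{sec:topos} treats the embedding theorem and iterated loop
spaces.
\item Section~\ref{sec:counter} contains the two counterexamples.
\item Section~\ref{sec:outlook} lists some questions that remain open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Our reference for $\infty$-categories is~\cite{htt}. We write $\cS$ for the
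$\infty$-category of spaces, $0$ and $1$ for initial and terminal objects, and
$B\sqcup^A C$ for a pushout. An initial object is \emph{strict} if every map
into it is an equivalence. The \emph{gap map} of a square is the map from its
first vertex to the pullback of the other three.

\subsection*{Countable colimits}
An $\infty$-category or a space is \emph{countable} if it is presented by a
simplicial set with countably many simplices. A countable $\infty$-category has
countably many arrows up to equivalence, and its mapping spaces are countable.
It is \emph{weakly contractible} if its classifying space is contractible.

An $\infty$-category has countable colimits as soon as it has pushouts and
countable coproducts. A functor out of such a category preserves countable
colimits as soon as it preserves these two kinds. The same holds with `small'
in place of `countable'~\cite[Propositions 4.4.2.6 and 4.4.2.7]{htt}. A
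countable coproduct is a sequential colimit of finite ones, so for countable
colimits it also suffices to consider the initial object, pushouts and
sequential colimits. We write $K\cdot V$ for the colimit of the constant
diagram with value $V$ indexed by a space $K$.

The forgetful functor from a coslice $\E_{K/}$ to $\E$ preserves and creates
limits and weakly contractible colimits. A \emph{fan} $X$ consists of an object
$X_o$, its \emph{apex}, and maps $X_o\to X_n$ for $n\in\N$. Its colimit is the
coproduct of the $X_n$ in $\E_{X_o/}$. This is a sequential colimit of iterated
pushouts, so it exists under (M) and is universal under (M) and (U).

\subsection*{Van Kampen colimits}
Let $\E$ have pullbacks. A map $Y\to X$ of $I$-indexed diagrams is
\emph{cartesian at} an arrow $e:i\to j$ if the gap map
$Y_i\to Y_j\times_{X_j}X_i$ is an equivalence. It is \emph{cartesian} if this
holds for every $e$. Suppose that $\E$ has $I$-indexed colimits and put
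$D=\colim X$. This colimit is \emph{universal} if
$\colim_i (V\times_D X_i)\to V$ is an equivalence for every $V$ over $D$. It
\emph{satisfies descent} if
\[
Y_i\longrightarrow (\colim Y)\times_D X_i
\]
is an equivalence for every cartesian $Y\to X$ and every $i$. All $I$-indexed
colimits are universal exactly when all base change functors between slices
preserve them.

A colimit is \emph{van Kampen} if it is preserved by the functor
\[
\cO:\E\to\Cat^{\op},\qquad V\mapsto \E_{/V}.
\]
When $I$-indexed colimits exist, this means that the colimit is universal and
satisfies descent. Indeed, $\lim_i\E_{/X_i}$ is the category of cartesian maps
into $X$, and the two conditions say that the counit and unit of its adjunction
with $\E_{/D}$ are invertible. A presentable $\infty$-category is an
$\infty$-topos if and only if all its small colimits are van Kampen; see
\cite[Section~6.1.3]{htt}.

An initial object is strict exactly when $\cO$ preserves it. So if $\E$
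satisfies (M) and has a strict initial object, then all finite colimits in $\E$
are van Kampen. Conditions (M) and (U) pass to slices and coslices, and the
existence of a strict initial object passes to slices.

\begin{lemma}\label{generation}
Let $\E$ satisfy \textup{(M)} and let $K$ be an object. Suppose that every
sequence under $K$ has a van Kampen colimit, or that every fan with apex $K$
does. Then every countable weakly contractible diagram under $K$ has a van
Kampen colimit. If $K$ is a strict initial object, then every countable diagram
does.
\end{lemma}
\begin{proof}
The category $\E_{K/}$ has countable colimits. Consider the functor
\[
\cO_K:\E_{K/}\to(\Cat^{\op})_{\cO(K)/}
\]
induced by $\cO$. A weakly contractible colimit in $\E_{K/}$ is van Kampen in
$\E$ if and only if $\cO_K$ preserves it. Now $\cO_K$ preserves the initial
object and pushouts. By hypothesis it also preserves sequential colimits or
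countable coproducts. Hence it preserves all countable colimits, which proves
the first claim. If $K$ is a strict initial object, then both coslices are
taken under initial objects, and $\cO_K$ is $\cO$.
\end{proof}

\section{Universality of sequential colimits}\label{sec:universal}

Condition (U) asks that base change functors preserve sequential colimits. When
the initial object is strict, this holds for a reason that has nothing to do
with base change.

\begin{theorem}\label{continuity}
Let $\E$ satisfy \textup{(M)} and have a strict initial object, and let $\cC$
be any $\infty$-category with countable colimits. Then every functor
$F:\cC\to\E$ that preserves finite colimits preserves countable colimits.
\end{theorem}
\begin{proof}
It suffices to show that $F$ preserves coproducts indexed by $\Z$. We begin
with a constant family, with value $V$. For a countable space $K$ there is a
comparison map
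\[
\kappa_K:K\cdot F(V)\to F(K\cdot V),
\]
natural in $K$. Both sides preserve finite colimits as functors of $K$, and
$\kappa_1$ is an equivalence. The coequaliser in $\cS$ of the identity and the
successor map $\Z\rightrightarrows\Z$ is a line, so it is contractible. We
obtain a map of coequaliser diagrams in $\E$:
\[
\begin{tikzcd}
\Z\cdot F(V) \arrow[r,shift left] \arrow[r,shift right] \arrow[d,"\kappa_\Z"'] &
\Z\cdot F(V) \arrow[r] \arrow[d,"\kappa_\Z"] & F(V) \arrow[d,"\kappa_1"]\\
F(\Z\cdot V) \arrow[r,shift left] \arrow[r,shift right] &
F(\Z\cdot V) \arrow[r] & F(V).
\end{tikzcd}
\]
The four parallel arrows are equivalences, so both squares on the left are
cartesian. By descent for coequalisers the right square is cartesian. Thus
$\kappa_\Z$ is an equivalence.

Now let $(V_n)_{n\in\Z}$ be any family. Put $V=\bigsqcup_m V_m$ and
$V_n'=\bigsqcup_{m\ne n}V_m$. Consider the comparison maps
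\[
\alpha:\bigsqcup_n F(V_n)\to F\Big(\bigsqcup_n V_n\Big),\qquad
\alpha':\bigsqcup_n F(V'_n)\to F\Big(\bigsqcup_n V'_n\Big).
\]
Since $F$ preserves binary coproducts, $\alpha\sqcup\alpha'$ is the comparison
map of the family $(V_n\sqcup V_n')_n$. This family is equivalent to the
constant family with value $V$, so $\alpha\sqcup\alpha'$ is an equivalence. By
descent for binary coproducts, $\alpha$ is a pullback of $\alpha\sqcup\alpha'$,
and so it is an equivalence too.
\end{proof}

\begin{corollary}\label{automatic-U}
If $\E$ satisfies \textup{(M)} and has a strict initial object, then $\E$
satisfies \textup{(U)}.
\end{corollary}
\begin{proof}
For a map $W'\to W$, base change $\E_{/W}\to\E_{/W'}$ preserves pushouts by
universality and the initial object by strictness. Apply
Theorem~\ref{continuity} with target $\E_{/W'}$.
\end{proof}

\section{Descent for sequential colimits}\label{sec:descent}

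Throughout this section $\E$ satisfies (M) and (U). We do not assume that there
is an initial object. We first prove descent for two kinds of fan, and for these
two lemmas we assume that $\E$ has a terminal object.

\begin{lemma}\label{cones}
Let $P$ be a pointed object, and let $X$ be the fan with apex $P$ and $X_n=1$
for all $n$. Then the colimit of $X$ satisfies descent.
\end{lemma}
\begin{proof}
Let $Y\to X$ be cartesian. By symmetry and pullback pasting, it suffices to
prove the descent condition at the vertex $n=0$. Let $F$ be the fibre of
$Y_o\to P$ over the basepoint. Each composite $F\to Y_o\to Y_n$ is a pullback
of $1\to P\to 1$, hence an equivalence. We may therefore regard $Y\to X$ as a
fan in the category of arrows under $F\to 1$, and there each $Y_n\to X_n$ is an
initial object.

In a category with countable colimits, the colimit of a fan $Z$ is the pushout
of
\[
Z_0\longleftarrow\bigsqcup_{n\ge1}Z_o\longrightarrow\bigsqcup_{n\ge1}Z_n .
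\]
Hence $\colim Y\to\colim X$ is obtained by taking pushouts of the rows in
\[
\begin{tikzcd}
F \arrow[d] & \bigvee^F_{n\ge1}Y_o \arrow[l] \arrow[r] \arrow[d] & F \arrow[d]\\
1 & \bigvee_{n\ge1}P \arrow[l] \arrow[r] & 1.
\end{tikzcd}
\]
Here $\bigvee^F$ and $\bigvee$ are the coproducts in $\E_{F/}$ and $\E_{1/}$,
and the left column is $Y_0\to X_0$.

We claim that both squares are cartesian. By universality,
$F\times\bigvee_n P\simeq\bigvee^F_n(F\times P)$. So the gap map of either
square is a coproduct in $\E_{F/}$ of maps $Y_o\to F\times P$. The $n$th of
these is the gap map of $Y\to X$ at the arrow $o\to 0$ for the left square, and
at the arrow $o\to n$ for the right square. All of them are equivalences, which
proves the claim. Descent for pushouts now shows that $Y_0$ is the pullback of
$\colim Y$ to $X_0$.
\end{proof}

\begin{lemma}\label{wedges}
The colimit of any fan with apex $1$ satisfies descent.
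\end{lemma}
\begin{proof}
Such a fan $X$ is a family of pointed objects $X_n$, and its colimit is their
wedge. Let $Y\to X$ be cartesian. We first show that the gap map at the apex,
\[
\gamma:Y_o\to(\colim Y)\times_{\colim X}X_o,
\]
is an equivalence.

Suppose that every $X_n$ is the same pointed object $W$. The identity maps of
$W$ make $X$, and hence $Y$, a diagram over $W$. Base change along $1\to W$
gives a cartesian map of fans $Y'\to X'$ with $X'_o=\Omega W$ and $X'_n=1$. By
Lemma~\ref{cones}, its gap map $\gamma'$ at the apex is an equivalence. By
universality, $\gamma'$ is the base change of $\gamma$ along $1\to W$. As
$\gamma$ is a map over $X_o=1$, this base change is $\Omega W\times\gamma$.
Since $\Omega W$ is pointed, $\gamma$ is a retract of $\gamma'$, and so it is
an equivalence.

For general $X$, put $W=\bigvee_n X_n$, and let $X^+$ be the fan with apex $1$
and $X_n^+=W$. Each $X_n$ is a pointed retract of $W$, so $X$ is a retract of
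$X^+$. Let $Y^+$ be the pullback of $Y$ along the retraction $X^+\to X$. Then
$Y^+\to X^+$ is cartesian and has $Y\to X$ as a retract. Thus $\gamma$ is a
retract of the corresponding map for $Y^+\to X^+$, which is an equivalence by
the previous paragraph.

Finally, fix $n$, and let $\bar Y\to\bar X$ be the map of fans obtained by
omitting the $n$th vertex. What we have proved, applied to $\bar Y\to\bar X$,
shows that the span $Y_n\leftarrow Y_o\to\colim\bar Y$ is cartesian over
$X_n\leftarrow X_o\to\colim\bar X$. The pushouts of these spans are $\colim Y$
and $\colim X$. So descent for pushouts gives the descent condition at $n$.
\end{proof}

\begin{theorem}\label{sequential}
Let $\E$ satisfy \textup{(M)} and \textup{(U)}. Then sequential colimits in
$\E$ are van Kampen and commute with pullbacks.
\end{theorem}
\begin{proof}
Let $B\to A$ be a cartesian map of sequences, with colimit
$B_\infty\to A_\infty$. We may discard initial terms, so for descent it
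suffices to show that
\[
g:B_0\to B_\infty\times_{A_\infty}A_0
\]
is an equivalence. Denote base change along $A_0\to A_\infty$ by a prime. Then
$B'\to A'$ is a cartesian map of sequences in $\E_{/A_0}$, with colimit
$B'_\infty\to A'_\infty$ by (U). The diagonal
$A_0\to A_0'=A_0\times_{A_\infty}A_0$ makes $A'$ a sequence under the terminal
object of $\E_{/A_0}$. By Lemmas~\ref{wedges} and~\ref{generation}, applied in
$\E_{/A_0}$, its colimit is van Kampen. Hence $g'$ is an equivalence. But $g$
is a map over $A_0$, and $g'$ is its base change along a projection
$A_0\times_{A_\infty}A_0\to A_0$. The diagonal is a section of this projection.
So $g$ is in turn a base change of $g'$, and is an equivalence.

The passage from descent to commutation with pullbacks is known;
compare~\cite{sdr,confluent}. We include the argument. Let $U\to W\leftarrow V$
be a cospan of sequences, and put
\[
\tilde U_j=\colim_k\big(U_m\times_{W_m}W_j\big),\qquad\text{where }m=\max(j,k).
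\]
By (U), the map $\tilde U\to W$ is cartesian. The diagonal $\N\to\N\times\N$ is
cofinal, so $\colim_j\tilde U_j\simeq U_\infty$. Descent gives
$\tilde U_j\simeq U_\infty\times_{W_\infty}W_j$. Using cofinality and (U) again,
we find
\begin{align*}
\colim_k(U_k\times_{W_k}V_k)
&\simeq\colim_j\colim_k(U_m\times_{W_m}V_j)
\simeq\colim_j(\tilde U_j\times_{W_j}V_j)\\
&\simeq\colim_j(U_\infty\times_{W_\infty}V_j)
\simeq U_\infty\times_{W_\infty}V_\infty.\qedhere
\end{align*}
\end{proof}

\section{The zigzag construction for countable diagrams}\label{sec:zigzag}

In this section $\E$ has pullbacks and countable colimits. We fix a nonempty
countable $\infty$-category $I$ and a diagram $X:I\to\E$ with colimit $D$.
Given a diagram $Y$ over $X$ with colimit $S$, we want to describe the objects
$S\times_D X_j$.

We regard an arrow $e:i\to j$ of $I$ as a functor $[1]\to I$. Restriction $e^*$
along it has a left adjoint $e_!$, since the colimits in the formula for the
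left Kan extension are countable.

\begin{construction}\label{step}
Let $Y$ be a diagram over $X$ and let $e:i\to j$ be an arrow of $I$. Write
$G_eY$ for the arrow $Y_j\times_{X_j}X_i\to Y_j$. It is cartesian over $e^*X$,
and the gap map defines a map $e^*Y\to G_eY$ over $e^*X$. We define $Y^e$ by
the following pushout of diagrams over $X$.
\[
\begin{tikzcd}
e_!e^*Y \arrow[r] \arrow[d] & Y \arrow[d]\\
e_!G_eY \arrow[r] & Y^e
\arrow[ul, phantom, "\ulcorner", very near start]
\end{tikzcd}
\]
\end{construction}

\begin{lemma}\label{step-properties}
The map $Y\to Y^e$ has the following properties.
\begin{enumerate}[(i)]
\item It induces an equivalence on colimits.
\item Its restriction $e^*Y\to e^*Y^e$ factors through $G_eY$, over $e^*X$.
\item It is an equivalence if $Y\to X$ is cartesian at $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an arrow $Z$ of $\E$, the colimit of $e_!Z$ is the colimit of $Z$, which is
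its target. The map $e^*Y\to G_eY$ is the identity on targets. So the left map
of the square induces an equivalence on colimits, and hence so does the right
map. This proves (i). Transposing the square across the adjunction gives (ii).
In case (iii) the left map is itself an equivalence.
\end{proof}

We say that a set of arrows \emph{generates} $I$ if every arrow is, up to
homotopy, a composite of these arrows and equivalences. A \emph{schedule} is a
sequence $e_1,e_2,\dots$ of arrows such that those occurring infinitely often
generate $I$. Schedules exist because $I$ is countable.

\begin{construction}[The zigzag construction]\label{zigzag}
Given a schedule and a diagram $Y$ over $X$, put
\[
Y^{(0)}=Y,\qquad Y^{(n)}=(Y^{(n-1)})^{e_n},\qquad Y^{(\infty)}=\colim_nY^{(n)}.
\]
By Lemma~\ref{step-properties}(i), all these diagrams have colimit
$S=\colim Y$. So there are comparison maps
\begin{equation}\label{comparison}
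Y^{(\infty)}_j\longrightarrow S\times_DX_j .
\end{equation}
We say that the zigzag construction \emph{converges for $I$} if these maps are
equivalences for every schedule, every map $Y\to X$ of $I$-indexed diagrams and
every $j$.
\end{construction}

\begin{example}\label{span}
Let $X$ be a span $B\leftarrow A\to C$, let $Y$ be $Q\leftarrow P\to R$, and
let $e$ be the left leg. Then $e_!e^*Y$ is $Q\leftarrow P\to P$, and $Y^e$ is
\[
Q\longleftarrow Q\times_BA\longrightarrow(Q\times_BA)\sqcup^PR .
\]
This is \cite[Construction~3.1]{warn}. With the schedule that alternates
between the two legs, we recover W\"arn's sequence
\cite[Construction~3.4]{warn} term by term.
\end{example}

The next lemma is the argument of \cite[Theorem~3.6]{warn}, stated for a
general shape.

\begin{lemma}\label{convergence}
Suppose that \textup{(U)} holds and that the colimit of $X$ satisfies descent.
Let $Y^0\to Y^1\to\cdots$ be a sequence of diagrams over $X$ in which each map
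induces an equivalence on colimits. Suppose that for each $e$ in a generating
set of arrows, infinitely many of the maps $e^*Y^{n}\to e^*Y^{n+1}$ factor
through $G_eY^n$ over $e^*X$. Then
$\colim_nY^n_j\simeq(\colim Y^0)\times_DX_j$ for every $j$.
\end{lemma}
\begin{proof}
Put $Y^\infty=\colim_nY^n$. Colimits commute with colimits, so
$\colim Y^\infty\simeq\colim Y^0$. Let $e$ be one of the generating arrows.
Insert the given factorisations into the sequence $(e^*Y^n)_n$, and pass to the
subsequence of inserted terms. This exhibits $e^*Y^\infty$ as a sequential
colimit of arrows that are cartesian over $e^*X$. By (U) it is itself cartesian
over $e^*X$. By pullback pasting, $Y^\infty\to X$ is therefore cartesian at
every arrow, and descent gives the result.
\end{proof}

\begin{theorem}\label{main}
Let $\E$ be an $\infty$-category with an initial object, pullbacks, pushouts
and sequential colimits, in which pushouts are van Kampen. The following are
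equivalent.
\begin{enumerate}
\item[(a)] Sequential colimits are universal.
\item[(b)] Sequential colimits commute with pullbacks.
\item[(c)] Countable weakly contractible colimits are van Kampen.
\item[(d)] The zigzag construction converges for every countable weakly
contractible $I$.
\end{enumerate}
The following are also equivalent, and they imply \textup{(a)--(d)}.
\begin{enumerate}
\item[(e)] The initial object is strict.
\item[(f)] Countable colimits are van Kampen.
\item[(g)] The zigzag construction converges for every nonempty countable $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{sequential} shows that (a) implies (b), and together with
Lemma~\ref{generation} for $K=0$ it shows that (a) implies (c). Each of (b) and
(c) contains (a) as a special case. Lemmas~\ref{step-properties}
and~\ref{convergence} show that (c) implies (d), and that (f) implies (g). By
Corollary~\ref{automatic-U}, (e) implies (a). It then implies (f) by
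Theorem~\ref{sequential} and the last part of Lemma~\ref{generation}.

For the two remaining implications, note that convergence for $I$ implies
descent for $I$-indexed colimits. Indeed, if $Y\to X$ is cartesian then
$Y^{(\infty)}\simeq Y$ by Lemma~\ref{step-properties}(iii).

Assume (d). Let $A$ be a sequence and $V$ an object over $A_\infty$. Put
$V_n=V\times_{A_\infty}A_n$ and $V_\infty=\colim_nV_n$. Let $I$ be the poset
obtained from $\N$ by adding two incomparable upper bounds $u$ and $v$. It has
a least element, so it is weakly contractible. The colimit of a diagram $Z$ on
$I$ is $Z_u\sqcup^{\colim_nZ_n}Z_v$. Define $Y\to X$ to be $V_n\to A_n$ at
$n$, to be $V_\infty\to A_\infty$ at $u$, and to be $V\to A_\infty$ at $v$.
This map is cartesian at each arrow $n\to u$ by descent for $\N$, and at the
other arrows by definition. Its colimit is $V\to A_\infty$. Descent for $I$ at
the vertex $u$ says that $V_\infty\to V$ is an equivalence. This proves (a).

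Assume (g), and let $V\to0$ be a map. Take for $I$ the discrete category on two
objects, with $X=(0,0)$ and $Y=(0,V)$. Descent at the first object says that
$0\to V$ is an equivalence. This proves (e).
\end{proof}

\begin{remark}
W\"arn's theorem does not assume an initial object, but it is still a special
case of the implication from (a) to (d). Given a map of spans as in
Example~\ref{span}, one applies Theorem~\ref{main} to $\E_{P/}$. His description
of the successive stages by fibrewise joins~\cite[Construction~3.8]{warn} does
not involve sequential colimits, so it too remains valid under (e).
\end{remark}

\section{A closed formula for path spaces}\label{sec:formula}

Treating all arrows of $I$ at once removes the choice of schedule, and gives a
sequence whose terms can be written down directly. For objects $i,j$ of $I$,
let $\cZ_n(i,j)$ be the $\infty$-category of zigzags
\[
i\to k_0\leftarrow m_1\to k_1\leftarrow\cdots\leftarrow m_n\to k_n=j
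\]
in $I$. Its morphisms are the natural transformations that are the identity at
both ends.

\begin{theorem}\label{formula}
Let $\E$ satisfy \textup{(M)} and have a strict initial object. Let $X:I\to\E$
be a countable diagram with colimit $D$. Then $X_i\times_DX_j$ is the colimit
of a sequence whose $n$th term is
\[
\colim_{\cZ_n(i,j)}\;
X_i\times_{X_{k_0}}X_{m_1}\times_{X_{k_1}}\cdots\times_{X_{k_{n-1}}}X_{m_n}.
\]
\end{theorem}

For the constant diagram with value $1$ in $\cS$, this is a description of the
path spaces of the classifying space of $I$ of the kind introduced by Dwyer and
Kan~\cite{dk}.

\begin{proof}
Let $s,t:I^{[1]}\to I$ be the source and target functors, and let
$\delta:I\to I^{[1]}$ send an object to its identity arrow. Then
$t\dashv\delta\dashv s$ and $\delta$ is fully faithful. Hence $\delta$ is
cofinal, and $s^*\simeq\delta_!$ is fully faithful, so that $s_!s^*\simeq\id$.
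For $Y$ over $X$ put
\[
GY=t^*Y\times_{t^*X}s^*X,\qquad \Phi Y=s_!GY .
\]
Applying $s_!$ to $s^*Y\to GY\to s^*X$ gives maps $Y\to\Phi Y\to X$.

The map $s^*Y\to GY$ is an equivalence after restriction along the cofinal
functor $\delta$. So $Y\to\Phi Y$ is an equivalence on colimits. By naturality
of the unit, $s^*Y\to s^*\Phi Y$ factors through $GY$ over $s^*X$. Given
$e:m\to k$, evaluate this factorisation on the morphism $e\to\id_k$ of
$I^{[1]}$, whose image under $s$ is $e$. We find that $e^*Y\to e^*\Phi Y$
factors through $G_eY$ over $e^*X$. By Theorem~\ref{main} and
Lemma~\ref{convergence},
\[
\colim_n(\Phi^nY)_j\simeq(\colim Y)\times_DX_j .
\]
We take for $Y$ the left Kan extension of $X_i$ along $\{i\}\to I$, whose
colimit is $X_i$.

It remains to compute $\Phi^nY$. Let $\cZ_n$ be the category of zigzags as
above with $i$ fixed and $k_n$ free. Evaluation at $k_n$ is a cocartesian
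fibration $p_n:\cZ_n\to I$ with fibres $\cZ_n(i,j)$. Left Kan extension along
it is therefore given by colimits over the fibres. Let $T_n:\cZ_n\to\E$ be the
iterated pullback in the statement, with its map to $p_n^*X$. We claim that
$\Phi^nY\simeq(p_n)_!T_n$ over $X$.

For $n=0$, both sides are $j\mapsto\Map(i,j)\cdot X_i$. Assume the claim for
$n$. Let $q:\cZ_n'\to I^{[1]}$ be the pullback of $p_n$ along $t$. An object of
$\cZ_n'$ is a zigzag with one further arrow $k_n\leftarrow m_{n+1}$. Put
$T'=T_n\times_{X_{k_n}}X_{m_{n+1}}$. Countable colimits are universal by
Theorem~\ref{main}, so $G\Phi^nY\simeq q_!T'$ and
$\Phi^{n+1}Y\simeq(sq)_!T'$. The comma category of $sq$ over $j$ is
$\cZ_{n+1}(i,j)$, naturally in $j$, and $T'$ restricts to $T_{n+1}$ on it. The
formula for a left Kan extension now gives the claim for $n+1$.
\end{proof}

\section{Embedding in an \texorpdfstring{$\infty$}{infinity}-topos}\label{sec:topos}

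Descent is an implication: if a map of diagrams is cartesian, then certain
squares are cartesian. The zigzag construction replaces it with an
unconditional statement, that \eqref{comparison} is an equivalence. In this
form it passes to $\omega_1$-filtered colimits of diagrams, and this yields an
embedding theorem. For embedding theorems of this kind in ordinary category
theory, see Garner and Lack~\cite{gl}.

We call an $\infty$-category \emph{$\kappa$-presentable} if it is
$\Ind_\kappa(\cC)$ for a small $\cC$ with $\kappa$-small colimits. In such a
category $\kappa$-filtered colimits commute with pullbacks. The Yoneda
embedding $y:\cC\to\Ind_\kappa(\cC)$ preserves $\kappa$-small colimits and all
limits that exist.

We use the following result of Hoyois~\cite[Corollary~5]{hoyois}. Suppose that
$\cT$ is presentable and that its weakly contractible colimits are van Kampen.
Then the category $\int_\cS\cT$ of families of objects of $\cT$ indexed by
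spaces is an $\infty$-topos. The inclusion $\cT\to\int_\cS\cT$ is fully
faithful, and it preserves limits and weakly contractible colimits.

\begin{lemma}\label{recognition}
Let $\cT$ be $\omega_1$-presentable, with van Kampen pushouts. If $\cT$
satisfies \textup{(U)}, then all small weakly contractible colimits in $\cT$
are van Kampen. If the initial object of $\cT$ is strict, then $\cT$ is an
$\infty$-topos.
\end{lemma}
\begin{proof}
Since $\omega_1$-filtered colimits commute with pullbacks, they are universal.
They also satisfy descent: for a cartesian $Y\to X$, take the colimit of the
equivalences $Y_i\simeq Y_k\times_{X_k}X_i$ over all arrows $i\to k$. In both
cases of the lemma, sequential colimits are van Kampen by Theorem~\ref{main}.
So the functor $\cO_0$ from the proof of Lemma~\ref{generation} preserves
countable colimits and $\omega_1$-filtered colimits. Every coproduct is an
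$\omega_1$-filtered colimit of countable coproducts. Hence $\cO_0$ preserves
all small colimits, and we conclude as in that proof.
\end{proof}

\begin{lemma}\label{diagrams}
Let $\kappa$ be an uncountable regular cardinal, $\cC$ a small
$\infty$-category with $\kappa$-small colimits, and $K$ a countable poset. Then
every diagram $K\to\Ind_\kappa(\cC)$ is a $\kappa$-filtered colimit of diagrams
in $\cC$.
\end{lemma}
\begin{proof}
This is standard. The full subcategory $\Fun(K,\cC)$ of
$\Fun(K,\Ind_\kappa(\cC))$ consists of $\kappa$-compact objects and is closed
under $\kappa$-small colimits. So the functor
\[
\Ind_\kappa(\Fun(K,\cC))\to\Fun(K,\Ind_\kappa(\cC))
\]
is fully faithful and preserves colimits
\cite[Propositions 5.3.4.13, 5.3.5.11 and 5.5.1.9]{htt}. Its image contains the
left Kan extensions of objects of $\cC$ along the inclusions $\{k\}\to K$, and
maps out of these detect equivalences. Its right adjoint is therefore
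conservative, so it is an equivalence.
\end{proof}

\begin{theorem}\label{embedding}
Let $\E$ be a small $\infty$-category that satisfies \textup{(M)} and has an
initial object.
\begin{enumerate}[(i)]
\item If the initial object is strict, then $\Ind_{\omega_1}(\E)$ is an
$\infty$-topos. So $\E$ has a fully faithful functor to an $\infty$-topos that
preserves countable colimits and all limits that exist.
\item If \textup{(U)} holds, then $\E$ has a fully faithful functor to an
$\infty$-topos that preserves countable weakly contractible colimits and all
limits that exist.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases $\E$ satisfies (U). We show that $\cT=\Ind_{\omega_1}(\E)$
satisfies (M) and (U). Consider the following maps in $\cT$:
\begin{itemize}
\item the map $\colim_i(V\times_WX_i)\to V\times_W\colim_iX_i$, for a span or a
sequence $X$ over $W$ and a map $V\to W$;
\item the maps \eqref{comparison}, for a map of spans $Y\to X$ and the
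alternating schedule.
\end{itemize}
Each is natural in a diagram indexed by a countable poset. Its source and
target are built from that diagram by pullbacks and countable colimits, so they
preserve $\omega_1$-filtered colimits of diagrams. For diagrams in $\E$ these
maps are equivalences, by (M), (U) and Theorem~\ref{main}. By
Lemma~\ref{diagrams} they are always equivalences. The first kind of map gives
universality of pushouts and of sequential colimits in $\cT$. The second kind,
for cartesian $Y\to X$, gives descent for pushouts.

In case (i), an object over $y(0)$ is a colimit of representable objects over
$y(0)$. These are all initial, so $y(0)$ is strict and
Lemma~\ref{recognition} applies. In case (ii), Lemma~\ref{recognition} and the
result of Hoyois provide the embedding $\E\to\cT\to\int_\cS\cT$.
\end{proof}

\begin{remark}
W\"arn's theorems on pushouts of $0$-truncated maps and on the loop space of a
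wedge \cite[Theorems 5.3 and 7.10]{warn} assume that sequential colimits commute
with pullbacks. The first also assumes that monomorphisms are closed under
fibrewise join. Both assumptions follow from (M) and (U). The first is
Theorem~\ref{sequential}. The second holds in every $\infty$-topos, and we can
apply Theorem~\ref{embedding} to the coslice under the intersection of the two
monomorphisms, enlarging the universe if necessary.
\end{remark}

\subsection*{Iterated loop spaces}
Let $\E$ satisfy (M) and (U) and have a terminal object. For a pointed object
$X$, let $X^\circ$ be the geometric realisation of the \v Cech nerve of
$1\to X$. We call $X$ \emph{connected} if $X^\circ\to X$ is an equivalence. In
$\cS$, the object $X^\circ$ is the component of the basepoint.

Let $\mathrm{Inj}$ be the category of finite sets and injections. Sending a
finite set $T$ to the space of injections $T\to\mathbb R^n$ defines a presheaf
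on $\mathrm{Inj}$. Let $\mathrm{Conf}_n\to\mathrm{Inj}$ be the associated right
fibration. The $\infty$-category $\mathrm{Conf}_n$ is countable. It is weakly
contractible because the empty configuration is initial. A pointed object $X$
defines a functor $T\mapsto X^T$ on $\mathrm{Inj}$ by inserting basepoints, and
we put
\[
C_nX=\colim_{\mathrm{Conf}_n}X^T .
\]
This colimit and the one defining $X^\circ$ exist, since both can be formed in
$\E_{1/}$. In $\cS$, the object $C_nX$ is the usual homotopy-invariant form of
the space of configurations in $\mathbb R^n$ with labels in $X$. May's
approximation theorem~\cite[Theorems 2.7 and 4.8]{may} gives a natural
equivalence $C_nX\simeq\Omega^n\Sigma^nX$ for connected pointed spaces $X$.

\begin{corollary}\label{may}
Let $\E$ satisfy \textup{(M)} and \textup{(U)} and have a terminal object. Then
$C_nX\simeq\Omega^n\Sigma^nX$ for every connected pointed object $X$ and every
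$n\ge1$.
\end{corollary}
\begin{proof}
We may replace $\E$ by $\E_{1/}$, and assume it is small by enlarging the
universe. The functors $C_n$, $\Omega$, $\Sigma$ and $(-)^\circ$ are built from
finite limits and countable weakly contractible colimits. By
Theorem~\ref{embedding} it therefore suffices to treat an $\infty$-topos. Write
this as a left exact localisation $L$ of a presheaf category, with right
adjoint $\iota$. The presheaf $Z=(\iota X)^\circ$ is objectwise connected, so
May's theorem gives $C_nZ\simeq\Omega^n\Sigma^nZ$. The functor $L$ commutes
with all four constructions, and $LZ\simeq X^\circ\simeq X$.
\end{proof}

\section{Two counterexamples}\label{sec:counter}

Both examples come from a functor that preserves finite colimits but fails to
preserve some infinite colimit. Given $H:\cS\to\cD$, let $\E_H$ be the
$\infty$-category of triples consisting of a space $K$, an object $M$ of $\cD$,
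and a map $HK\to M$. We write such a triple as $(K,M)$.

\begin{lemma}\label{comma}
Let $\cD$ be $\kappa$-presentable, with van Kampen pushouts, and suppose that
$H$ preserves finite colimits and $\kappa$-filtered colimits. Then $\E_H$ is
$\kappa$-presentable and satisfies \textup{(M)}. Limits and finite colimits in
$\E_H$ are computed componentwise. In general, writing $K=\colim_iK_i$, we have
\begin{equation}\label{comma-colimit}
\colim_i(K_i,M_i)\simeq\big(K,\;HK\sqcup^{\colim_iHK_i}\colim_iM_i\big).
\end{equation}
\end{lemma}
\begin{proof}
The space of maps from $(K,M)$ to $(K',M')$ is
\[
\Map(K,K')\times_{\Map(HK,M')}\Map(M,M').
\]
This gives both the description of limits and \eqref{comma-colimit}. Hence the
forgetful functor $\E_H\to\cS\times\cD$ preserves limits, finite colimits and
$\kappa$-filtered colimits. It is conservative, so $\E_H$ inherits the cube
theorems. It has the left adjoint $(K,M)\mapsto(K,HK\sqcup M)$. The images of
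the $\kappa$-compact objects under this adjoint are $\kappa$-compact, and maps
out of them detect equivalences. So $\E_H$ is $\kappa$-presentable.
\end{proof}

\begin{theorem}\label{needs-strict}
There is an $\omega_1$-presentable $\infty$-category satisfying \textup{(M)} in
which the zigzag construction does not converge for spans. Thus \textup{(U)}
cannot simply be deleted from \cite[Theorem~3.6]{warn}.
\end{theorem}
\begin{proof}
Let $\cD$ be the $\infty$-category of spectra. Its pushouts are van Kampen,
because cartesian and cocartesian squares coincide. The functor
$HK=\prod_\N\Sigma^\infty_+K$ preserves finite colimits and $\omega_1$-filtered
colimits, so Lemma~\ref{comma} applies. The objects $(K,0)$ form a copy of
$\cS$ in $\E_H$ that is closed under limits and finite colimits.

Let $B\leftarrow A\to C$ be the span $(1,0)\leftarrow(2,0)\to(1,0)$. Its pushout
is $D=(S^1,0)$, and $B\times_DB=(\Z,0)$. Run the zigzag construction from
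$B\leftarrow0\to0$ with the alternating schedule. The finite stages are the
same as in $\cS$. So the terms over $B$ are $(Q_n,0)$, where the $Q_n$ are
finite sets with union $\Z$; see \cite[Example~6.2]{warn}. By
\eqref{comma-colimit}, their colimit is $(\Z,M)$, where $M$ is the cofibre of
$\colim_nH(Q_n)\to H(\Z)$. On $\pi_0$ this map is
\[
\colim_n\prod_\N\bigoplus_{Q_n}\Z\longrightarrow\prod_\N\bigoplus_{\Z}\Z .
\]
A sequence of pairwise distinct basis elements is not in its image. Hence
$M\ne0$, and the colimit is not $B\times_DB$.
\end{proof}

By Theorem~\ref{continuity}, a functor from $\cS$ to an $\infty$-topos that
preserves finite colimits also preserves countable ones. Such a functor can
fail to preserve a coproduct of size $\aleph_1$, and Theorem~\ref{embedding}
supplies an example.

\begin{theorem}\label{needs-countable}
There is an $\omega_2$-presentable $\infty$-category satisfying \textup{(M)},
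with a strict initial object, in which descent fails for colimits indexed by
$BG$, for every discrete group $G$ of cardinality $\aleph_1$.
\end{theorem}
\begin{proof}
Let $\cC\subset\cS$ be the full subcategory of $\omega_2$-compact spaces. These
are the spaces whose set of components and homotopy groups have cardinality at
most $\aleph_1$. So $\cC$ is closed under finite limits and $\omega_2$-small
colimits, and $\cS\simeq\Ind_{\omega_2}(\cC)$. By Theorem~\ref{embedding},
$\cD=\Ind_{\omega_1}(\cC)$ is an $\infty$-topos. Let $H:\cS\to\cD$ be the
extension of $y:\cC\to\cD$ that preserves $\omega_2$-filtered colimits. It
preserves the initial object. It preserves pushouts by Lemma~\ref{diagrams},
since $y$ does. By Lemma~\ref{comma}, $\E_H$ is $\omega_2$-presentable and
satisfies (M). Its initial object $(\varnothing,0)$ is strict, because both
components are.

Let $X:BG\to\E_H$ be constant at the terminal object $(1,1)$. Since
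$H(1)\simeq1$, formula \eqref{comma-colimit} shows that its colimit is
$D=(BG,y(BG))$. Let $Y$ be the left Kan extension of $S=(\varnothing,1)$ along
$1\to BG$. Then $Y$ has underlying object $(\varnothing,G\cdot1)$ and colimit
$S$. The map $Y\to X$ is cartesian, as every arrow of $BG$ is invertible. The
map $S\to D$ factors through the basepoint of $D$, and $y$ preserves finite
limits, so
\[
S\times_D(1,1)\simeq S\times\Omega D\simeq(\varnothing,y(G)).
\]
Descent would thus give $G\cdot1\simeq y(G)$ in $\cD$. But $G\cdot1$ is the
$\omega_1$-filtered colimit of the objects $y(J)$ for countable subsets
$J\subset G$, and $y(G)$ is $\omega_1$-compact. So $G$ would be a retract of a
countable set, which is impossible.
\end{proof}

The diagram $Y$ in this proof is already cartesian, so Construction~\ref{step}
leaves it unchanged. No schedule, even a transfinite one, can reach the
pullback. The restriction to countable shapes in Theorem~\ref{main}(f) and (g)
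is therefore sharp. The same example is not an $\infty$-topos, so $\omega_1$
cannot be replaced by $\omega_2$ in Lemma~\ref{recognition}.

\section{Outlook}\label{sec:outlook}

We have assumed throughout that sequential colimits exist. The finite stages of
the zigzag construction for a span make sense without them, and one can ask
whether the pullback is their colimit. The first half of the proof of
Theorem~\ref{continuity} needs only the coproducts $\Z\cdot V$. We do not know
whether these coproducts, together with pullbacks and van Kampen finite
colimits, are enough for convergence.

For a span, W\"arn describes each step of the construction as a pushout of an
iterated fibrewise join, and this is what gives his connectivity and truncation
results. Theorem~\ref{formula} describes the terms of a sequence for a general
shape, but does not give such a description of the steps. It would be useful to
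know which shapes and schedules admit one.

Finally, our proof of Corollary~\ref{may} leaves the category $\E$ and relies
on the classical theorem. It does not answer the part of W\"arn's question that
asks for a model of $\Omega^n\Sigma^nX$ in homotopy type theory.

\end{document}
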